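\documentclass[reprint,amsmath,amssymb,aps,prx]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Fault-tolerant continuous-angle logical rotations in a single round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a threshold theorem for logical $Z$ rotations generated by transversal physical rotations, syndrome extraction and decoding.
In the Steane code this protocol leaves logical dephasing of first order in the physical error rate $p$.
In the surface code, the error suppression seen numerically is limited to angles that shrink exponentially with the distance.
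We construct CSS codes on $\mathrm{polylog}(1/\epsilon)$ qubits in which one round implements any prescribed rotation to diamond-norm error $\epsilon$, under local stochastic noise of any rate $p<1/465$.
The round succeeds with probability $1-o(1)$ and otherwise applies a different known rotation.
It can therefore be repeated on the same data block, which takes $1+o(1)$ rounds on average and needs no postselection, magic state or catalyst.
All physical angles are multiples of $\pi/8$.
We also obtain rotations by $2\pi/2^k$ deterministically with the same threshold for every $k$, which transversal gates that preserve the code space cannot achieve.
The result is asymptotic, and the polylogarithm has a large degree.
\end{abstract}
\maketitle

\section{Introduction}

Transversal gates keep faults from spreading, but an error-detecting code admits only finitely many of them at the logical level~\cite{EK}.
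Small angles are especially costly.
A transversal $R_Z(2\pi/2^k)$ that preserves a stabilizer code of distance at least three requires $2^k$ or more qubits~\cite{Cedillo}, and it limits the loss threshold to $1/k$~\cite{PY}.
Arbitrary rotations are therefore usually synthesized to error $\epsilon$ from a sequence of $O(\log(1/\epsilon))$ Clifford and $T$ gates~\cite{RS}, supplied by magic states~\cite{BK} or by transversal gates and error correction~\cite{PR}.
Ancillas reduce the depth to $O(\log\log(1/\epsilon))$ with gates of bounded arity~\cite{Vas}, and a previously prepared catalyst state reduces the $T$-depth to one~\cite{KL}.

A more direct approach lets the transversal rotation leave the code space.
Measuring the syndrome then produces a logical rotation whose angle is random but known~\cite{Bravyi,Cheng}.
Huang, Zhu, Ippoliti, Monroe and Gullans demonstrated this protocol in the Steane code and derived its logical channel under dephasing~\cite{Source}.
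They pointed to larger codes, with low dephasing in more than one syndrome branch, as the next step.
For the surface code there is numerical evidence that the dephasing per unit logical angle falls exponentially with the distance, although the accessible angles fall exponentially too, and the adaptive protocol uses resets~\cite{Robust}.
An in-place version exists for general CSS codes but is not fault tolerant~\cite{Yoshioka}.
Teleporting postselected resource states gives error $O(p|\phi|)$ for a small angle $\phi$~\cite{Choi,Toshio}.
Balanced fusion improves this to $O(p|\phi|^{3/2})$~\cite{Fusion}, and falling back on synthesis raises the exponent further~\cite{Mutation}.
These bounds all remain linear in $p$.
Syndrome measurements can assist a fault-tolerant $T$ gate~\cite{Bharti}, but to our knowledge no threshold has been established for the rotate-and-correct protocol at a general fixed angle.

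Here we establish such a threshold, and we show that one round is almost always enough.
For any $\epsilon$ and $\delta$ we construct a CSS code whose length is polynomial in $\log(1/\epsilon)$ and $1/\delta$.
The same code serves every target angle $\phi$.
Below a constant noise rate, one round applies a known logical rotation up to error $\epsilon$, and this rotation is $R_Z(\phi)$ with probability at least $1-\delta$.
The error bound covers the unsuccessful branches as well, so no run has to be discarded.

We encode the target in a pattern of discrete physical angles, which may differ from qubit to qubit.
The code is a concatenation of the four layers in Table~\ref{tab:layers}, each of which converts one kind of rotation into another.
The central step is the pair of middle layers.
One sums many tiny heralded rotations to approximate any angle, and the next corrects the fluctuations of that sum as ordinary errors.
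Together they supply very fine rotations without lowering the physical threshold.

Section~\ref{sec:background} sets up the protocol and the noise model.
Section~\ref{sec:layers} derives the logical channel of each layer, and Sec.~\ref{sec:ft} combines them into the threshold theorem and its consequences.
Section~\ref{sec:discussion} discusses limitations and open questions.

\begin{table*}
\caption{The four layers, from the physical qubits outward. Each layer's logical rotation is the next layer's physical rotation. All physical rotations are applied at once, and all checks are measured in one syndrome extraction.}
\label{tab:layers}
\begin{ruledtabular}
\begin{tabular}{llll}
Layer & Rotations used & Logical rotation produced & Length\\
\hline
1. Reed--Muller & noisy multiples of $\pi/8$ & multiples of $\pi/8$, error $O((465p)^{2^\nu})$ & $31^\nu$\\
2. Bent function & multiples of $\pi/8$ & any angle, error $8r$ & $O(r^{-1}\log^2(1/r))$\\
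3. Reed--Solomon & approximate arbitrary angles & multiples of $2\pi/2^k$, error $2^{1-t}$ & $O(4^kt^2)$\\
4. Repetition & multiples of $2\pi/2^k$ & any angle to within $4^{-J}$, heralded & $(J+1)^2$
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{Background}\label{sec:background}

\subsection{CSS codes from linear forms}

Let $x\in\F_2$ and $y\in\F_2^h$.
Let $\ell_1,\dots,\ell_n$ be linear forms in $(x,y)$ that span the space of all such forms, with repetitions allowed.
The states
\begin{equation}
\ket{\overline{x}}=2^{-h/2}\sum_y\ket{\ell_1(x,y),\dots,\ell_n(x,y)}
\end{equation}
span a CSS code with one logical qubit.
Its $i$th $X$-type check flips $y_i$, and its $Z$-type checks are the linear relations among the forms.
The operator $Z_j$ multiplies the term labeled $(x,y)$ by $(-1)^{\ell_j(x,y)}$.
For example, the Steane code has the seven forms $x\oplus v\cdot y$ with $v\in\F_2^3\setminus\{0\}$.

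\subsection{Transversal rotation protocol}

Write $R_Z(\theta)=e^{-i\theta Z/2}$, and let $\R_\theta$ be the corresponding channel.
A \emph{round} applies $U=\bigotimes_jR_Z(\theta_j)$, measures all checks, and applies a Pauli correction chosen by a decoder.
We call $(\theta_1,\dots,\theta_n)$ the \emph{pattern}.

Up to a global phase, $U$ multiplies the term $(x,y)$ by $e^{i\Phi(x,y)}$, where
\begin{equation}
\Phi(x,y)=\sum_j\theta_j\,\ell_j(x,y)
\end{equation}
and each $\ell_j$ is read as the integer $0$ or $1$.
The $Z$-type checks are unaffected.
An $X$-syndrome $s\in\F_2^h$ is removed by a product $C_s$ of $Z$ operators that acts as $(-1)^{s\cdot y}$.
The syndrome projectors satisfy $C_s\Pi_s=\Pi_0C_s$, so the noiseless Kraus operator is diagonal, with entries
\begin{equation}\label{eq:kraus}
\bra{\overline{x}}K_s\ket{\overline{x}}=2^{-h}\sum_y(-1)^{s\cdot y}e^{i\Phi(x,y)}.
\end{equation}
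This is a form of the generator coefficients of Ref.~\cite{HLC}.
In particular, if $\Phi(x,y)\equiv\phi x\pmod{2\pi}$, then $U$ preserves the code and acts on it as $R_Z(\phi)$.

A qubit channel is \emph{diagonal} if it fixes the populations and multiplies $\ket0\bra1$ by a coherence factor $\mu$.
The channel $\R_\theta$ has $\mu=e^{-i\theta}$.
Two diagonal channels satisfy
\begin{equation}\label{eq:diamond}
\|\mathcal{E}-\mathcal{E}'\|_\diamond\le|\mu-\mu'|,
\end{equation}
because their difference is $\frac12|\mu-\mu'|(\R_\alpha-\R_{\alpha+\pi})$ for a suitable $\alpha$.
All distances between channels below are in diamond norm.

\subsection{Joining and concatenating codes}

We \emph{join} codes by merging their lists of forms, with a common $x$ and separate variables $y$.
The sum in Eq.~\eqref{eq:kraus} then factorizes.
Kraus operators multiply, and logical angles add.

We \emph{concatenate} codes by replacing each qubit of an outer code with a block of an inner code.
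The result is again a CSS code.
Its outer checks are written with inner logical Pauli operators, so they commute with the inner checks.
An inner Pauli correction changes their outcomes only by known signs.
Measuring all checks at once and decoding from the inside out is therefore equivalent to completing a round on every inner block and then measuring and correcting the outer code.
Thus \emph{the logical channel of an inner round can serve as the physical rotation of the outer round}.
No adaptive quantum operation is needed between the two.

\subsection{Noise model}

In each round an arbitrary channel acts on a random set $F$ of physical qubits.
The set is local stochastic, meaning that
\begin{equation}\label{eq:ls}
\Pr[A\subseteq F]\le p^{|A|}
\end{equation}
for every set $A$.
Since $U$ is a product, it does not matter whether the faults come before or after it.
The sets in different rounds may be correlated with each other but are independent of the measurement outcomes.
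Syndrome extraction is ideal until Sec.~\ref{sec:steane}.

This model includes the independent dephasing studied in Ref.~\cite{Source}.
As a baseline, set $\theta=\pi/4$ and $\lambda=1-2p$ in the Steane-code formulas of that work.
The logical dephasing rates for trivial and nontrivial syndromes obey
\begin{equation}
1-2q_{\rm t}=\frac{28\lambda^3+8\lambda^7}{8+28\lambda^4},\quad
1-2q_{\rm n}=\frac{8\lambda^7-4\lambda^3}{8-4\lambda^4},
\end{equation}
so $q_{\rm t}=7p/9+O(p^2)$ and $q_{\rm n}=15p+O(p^2)$.

\section{Logical Channels of the Four Layers}\label{sec:layers}

\subsection{Reed--Muller layer}

The innermost layer removes the physical noise.
It uses the 31-qubit relative of the Steane code~\cite{LC}, with the standard counting argument for concatenated codes~\cite{AGP}.

\begin{lemma}\label{lem:rm}
For each $\nu\ge0$ there is a code on $n_1=31^\nu$ qubits with the following property.
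Except with probability at most $(465p)^{2^\nu}$, the set $F$ is correctable.
In that case, for every $\theta\in(\pi/8)\Z$, a round with uniform angle $(-1)^\nu\theta$ implements exactly $\R_\theta$.
\end{lemma}

\begin{proof}
Take the forms $x\oplus v\cdot y$ with $v\in\F_2^5\setminus\{0\}$.
The number of forms equal to one is $0$ or $16$ when $x=0$, and $31$ or $15$ when $x=1$.
It is thus congruent to $-x$ modulo $16$, and the uniform angle $-\theta$ gives $\Phi\equiv\theta x\pmod{2\pi}$.
Logical $X$ operators have weight at least $15$.
The vectors $v$ are distinct and nonzero, so logical $Z$ operators have weight at least three.
The code therefore corrects any single-qubit error.
Concatenate it $\nu$ times.

Call a qubit bad if it lies in $F$, and call a block bad if two or more of its 31 subblocks are bad.
By induction, decoding level by level corrects every Pauli error on $F$ in a block that is not bad.
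By linearity it corrects every channel on $F$.
Badness at level $\nu$ is witnessed by one of $W_\nu$ sets of $2^\nu$ faulty qubits, where $W_0=1$ and $W_\nu=\binom{31}{2}W_{\nu-1}^2$.
Hence $W_\nu=465^{2^\nu-1}$, and Eq.~\eqref{eq:ls} gives the bound.
\end{proof}

The same linearity argument applies to a channel that acts jointly on many blocks, provided none of them is bad.
We may therefore analyze the remaining layers without physical noise.

\subsection{Bent-function layer}

The second layer turns multiples of $\pi/8$ into an approximation of any angle.
It starts from a known repeat-until-success mechanism, in which an $S$ gate is conditioned on a Boolean function of ancillas in uniform superposition.
Hindlycke and Larsson use a comparator as the function~\cite{HL}, extending a circuit in Ref.~\cite{NC}.
We use a bent quadratic function, whose bias is exponentially small although its degree is two.
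The low degree is what makes the operation a single layer of coarse rotations.

\begin{lemma}\label{lem:bent}
Let $r=2^{-w}$ for an integer $w\ge1$.
There is a code on $n_2=O(w^2/r)$ qubits with the following property.
For every real $\theta$, some pattern with entries in $(\pi/8)\Z$ gives a round whose syndrome-averaged channel is diagonal and within $8r$ of $\R_\theta$.
\end{lemma}

\begin{proof}
We first build one gadget.
For $y\in\F_2^{2w}$, put $z_a=y_{2a-1}y_{2a}$ and $g(y)=z_1\oplus\dots\oplus z_w$.
We want the phase
\begin{equation}\label{eq:bentphase}
\Phi(x,y)\equiv\frac{\pi}{2}\,[x\oplus g(y)]\pmod{2\pi}.
\end{equation}
For any integer $N$, the quantity $N-2\binom N2$ is congruent modulo $4$ to the parity of $N$.
Taking $N=x+\sum_az_a$, the desired phase is congruent to
\begin{equation}\label{eq:poly}
\frac\pi2\Big(x+\sum_az_a\Big)+\pi\Big(\sum_axz_a+\sum_{a<b}z_az_b\Big).
\end{equation}
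This has $O(w^2)$ monomials, each of degree at most four.
Expand each one by the identity
\begin{equation}
\prod_{i\in S}v_i=2^{1-|S|}\sum_{\emptyset\ne T\subseteq S}(-1)^{|T|-1}\bigoplus_{i\in T}v_i,
\end{equation}
which holds for bits $v_i$.
Equation~\eqref{eq:poly} becomes a sum of $O(w^2)$ linear forms with coefficients in $(\pi/8)\Z$.
These forms include $x$ and every $y_i$, so they define a code.
Their coefficients are its pattern.

Equation~\eqref{eq:bentphase} gives
\begin{equation}
e^{i\Phi}=\frac{e^{i\pi/4}}{\sqrt2}\left[1-i(-1)^x(-1)^{g(y)}\right].
\end{equation}
Let $\hat g(s)=4^{-w}\sum_y(-1)^{g(y)+s\cdot y}$.
Each pair of variables contributes a factor $1/2$ to $\hat g(0)$, so $\hat g(0)=r$.
Parseval's identity gives $\sum_s\hat g(s)^2=1$.
By Eq.~\eqref{eq:kraus}, up to a global phase,
\begin{equation}
K_0=\frac{I-ir\overline Z}{\sqrt2},\qquad
K_s=-\frac{i\hat g(s)}{\sqrt2}\,\overline Z\quad(s\ne0).
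\end{equation}
Let the decoder apply an extra $\overline Z$ whenever $s\ne0$.
The gadget then rotates by $2\arctan r$ with probability $(1+r^2)/2$ and otherwise does nothing.
Its coherence factor is
\begin{equation}
\mu=\frac{(1-ir)^2}{2}+\frac{1-r^2}{2}=1-r^2-ir.
\end{equation}
For $r\le1/2$, Taylor's theorem gives
\begin{equation}
|\mu-e^{-ir}|\le\frac{r^2}{2}+\frac{r^3}{6}+\frac{r^4}{24}\le r^2.
\end{equation}

Now join $\lfloor2\pi/r\rfloor$ gadgets.
Reduce $\theta$ to $[0,2\pi)$, apply the pattern above to $M=\lfloor\theta/r\rfloor$ of the gadgets, and set all other angles to zero.
The coherence factor is $\mu^M$.
Since $|\mu|\le1$,
\begin{equation}
|\mu^M-e^{-i\theta}|\le Mr^2+|Mr-\theta|\le(2\pi+1)r<8r.
\end{equation}
Equation~\eqref{eq:diamond} completes the proof.
\end{proof}

The trivial syndrome always rotates in the same direction, and every other syndrome does nothing.
The accumulated angle thus has mean close to $\theta$ and variance $O(r)$.

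\subsection{Reed--Solomon layer}

The error of Lemma~\ref{lem:bent} falls only polynomially with the length.
For dyadic angles we make it exponentially small, using a code that preserves a fine transversal rotation and corrects many $Z$ errors.
Haah's divisible codes have this property with length $O(d^{k-1})$ at distance $d$ and fixed level $k$~\cite{Haah}.
Our $k$ will grow, so we need an exponent independent of $k$.
We combine polynomial secret sharing~\cite{Shamir} with the 2-adic lifting familiar from divisibility theorems for cyclic codes~\cite{McEliece}.

We use the following facts about Galois rings~\cite{Wan}.
For $Q=2^m$ and $k\ge1$, there is a commutative ring $G$ that is free of rank $m$ over $\Z/2^k\Z$, with a basis containing $1$, such that $G/2G=\F_Q$.
Every element outside $2G$ is a unit.
The ring contains a cyclic multiplicative group $\mathcal T$ that reduces bijectively onto $\F_Q^*$.

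\begin{lemma}\label{lem:rs}
For integers $k,t\ge1$ there is a code on $n_3=O(4^kt^2)$ qubits with the following property.
For every $\phi\in(2\pi/2^k)\Z$ there is a real pattern $(\theta_j)$ such that, if each qubit $j$ independently undergoes a diagonal channel within $1/(2n_3)$ of $\R_{\theta_j}$, then syndrome extraction and decoding give a logical channel within $2^{1-t}$ of $\R_\phi$.
\end{lemma}

\begin{proof}
\emph{The code.}
Let $Q$ be the smallest power of two with $Q\ge2^kt+2$.
Let $y$ consist of the bits of $c_1,\dots,c_{2t}\in\F_Q$, and set
\begin{equation}
c(u)=x+c_1u+\dots+c_{2t}u^{2t}.
\end{equation}
Take one qubit for each $u\in\F_Q^*$ and each nonzero $\F_2$-linear map $\chi:\F_Q\to\F_2$, with form $\chi(c(u))$.
There are $n_3=(Q-1)^2$ qubits.
The forms determine $c$ at more than $2t$ points, so they span.

\emph{Error correction.}
A $Z$ error on at most $2t$ qubits acts as $(-1)^\ell$, where the linear form $\ell$ depends on $c$ only through its values at some nonzero points $u_1,\dots,u_d$ with $d\le2t$.
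If the error has trivial syndrome, then $\ell=\beta x$ for a bit $\beta$.
The polynomial $c(u)=\prod_i(1-u/u_i)$ has $x=1$ and vanishes at those points, which forces $\beta=0$.
The code therefore corrects $Z$ errors on any $t$ qubits.
Writing $\ell=\sum_u\Tr(e_uc(u))$ with the field trace, the syndrome lists $\sum_ue_uu^i$ for $1\le i\le2t$.
Decoding is thus ordinary Reed--Solomon decoding.

\emph{The pattern.}
In $G$, the congruence $a\equiv a'\pmod{2^i}$ with $i\ge1$ implies $a^2\equiv a'^2\pmod{2^{i+1}}$.
Hence $a^{2^{k-1}}$ depends only on $a$ modulo $2$.
This defines a map $\sigma:\F_Q\to G$ with $\sigma(0)=0$.
Lift $c$ to a polynomial $\tilde c$ over $G$ of degree at most $2t$ with constant term $x\in\{0,1\}$, and put $P=\tilde c^{\,2^{k-1}}$.
Then $P(0)=x$ and $\deg P\le2^kt\le Q-2$.

Let $\zeta$ generate $\mathcal T$.
For $1\le i\le Q-2$, the element $\zeta^i-1$ is a unit and annihilates $\sum_{v\in\mathcal T}v^i$, so that sum is zero.
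Since $2^k$ divides $Q$,
\begin{equation}\label{eq:lift}
\sum_{u\in\F_Q^*}\sigma(c(u))=\sum_{v\in\mathcal T}P(v)=(Q-1)x=-x
\end{equation}
in $G$.
Let $f(a)\in\{0,\dots,2^k-1\}$ represent the coefficient of the basis element $1$ in $-\sigma(a)$.
Then $f(0)=0$, and Eq.~\eqref{eq:lift} gives
\begin{equation}
\sum_{u\in\F_Q^*}f(c(u))\equiv x\pmod{2^k}.
\end{equation}
Expand the real function $f$ as $f(a)=\sum_\chi\hat f(\chi)(-1)^{\chi(a)}$.
Because $f(0)=0$, this equals $-2\sum_{\chi\ne0}\hat f(\chi)\chi(a)$.
The pattern $\theta_{u,\chi}=-2\phi\hat f(\chi)$ therefore has $\Phi=\phi\sum_uf(c(u))\equiv\phi x\pmod{2\pi}$.
It preserves the code and implements $R_Z(\phi)$.

\emph{Imperfect rotations.}
Write the channel on qubit $j$ as $(\mathrm{id}+D_j)\circ\R_{\theta_j}$.
Here $\|D_j\|_\diamond\le1/(2n_3)$, and $D_j$ is a linear combination of the maps $\rho\mapsto Z^a\rho Z^b$ with $a,b\in\{0,1\}$.
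The ideal rotations implement $\R_\phi$, and they are followed by
\begin{equation}
\bigotimes_j(\mathrm{id}+D_j)=\sum_A\bigotimes_{j\in A}D_j .
\end{equation}
After error correction, each term with $|A|\le t$ is a scalar multiple of the identity on the code space.
The other terms have total norm at most
\begin{equation}
\sum_{i>t}\binom{n_3}{i}(2n_3)^{-i}\le\sum_{i>t}2^{-i}=2^{-t}.
\end{equation}
The residual logical channel is thus $\kappa\,\mathrm{id}+B$ with $\|B\|_\diamond\le2^{-t}$.
It preserves trace, so $|\kappa-1|\le2^{-t}$.
Its distance from the identity is at most $2^{1-t}$.
\end{proof}

\subsection{Repetition layer}

The angular resolution of Lemma~\ref{lem:rs} is still only polynomial in the length.
The last layer makes it exponential.
It uses the product rule for tangents that underlies multi-rotation protocols~\cite{Choi,Toshio,Yoshioka} and ladders of resource states~\cite{DS}.
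Repetition codes of increasing length act as the digits of the target angle.

\begin{lemma}\label{lem:rep}
For integers $J\ge1$ and $b\ge3$ there is a code on $n_4=(J+1)^2$ qubits with the following properties.
In a noiseless round, every syndrome $s$ has an input-independent probability $p_s$ and induces a known logical rotation $\R_{\phi_s}$.
For every real $\phi$, some pattern with entries in $(2\pi/2^{3b})\Z$ has
\begin{equation}
|\phi_0-\phi|\le4^{-J},\qquad p_0\ge1-\pi^2n_4/4^b.
\end{equation}
\end{lemma}

\begin{proof}
Join blocks $j=0,\dots,J$, where block $j$ has the $2j+1$ forms $y_1,\dots,y_{2j}$ and $x\oplus y_1\oplus\dots\oplus y_{2j}$.
Each block is a phase-flip repetition code, and the product of its $Z$ operators is $\overline Z$.
Expand the rotation on one block as $\sum_eA_eZ^e$, where
\begin{equation}
A_e=\prod_i\left[\cos(\theta_i/2)\right]^{1-e_i}\left[-i\sin(\theta_i/2)\right]^{e_i}.
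\end{equation}
Each syndrome selects a string $e$ and its complement $\bar e$.
After the correction $Z^e$, the Kraus operator is $A_e+A_{\bar e}\overline Z$.
The length is odd, so one coefficient is real and the other imaginary.
The operator is therefore proportional to a $Z$ rotation, and so is the product over blocks.
This proves the first claim.

Set $\theta_*=2\pi/2^b$, $\Delta=2\pi/2^{3b}$ and $\tau=\tan(\theta_*/2)$.
Then $2^{-b}\le\tau<1/2$, and so $\Delta\le\tau^2\theta_*$.
In block $j\ge1$, use $\theta_*$ on $j$ qubits, $-\theta_*$ on $j$ qubits, and an adjustable $\theta\in[-\theta_*,\theta_*]$ on the last.
The trivial syndrome gives the angle
\begin{equation}
a_j(\theta)=2\arctan\left[\tau^{2j}\tan(\theta/2)\right].
\end{equation}
On this interval
\begin{equation}\label{eq:slope}
a_j'(\theta)=\tau^{2j}\frac{1+\tan^2(\theta/2)}{1+\tau^{4j}\tan^2(\theta/2)}\in[\tau^{2j},2\tau^{2j}].
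\end{equation}

Choose the angles one block at a time.
Let $\rho_j$ be $\phi$ minus the trivial-syndrome angles of blocks $0,\dots,j$.
Block $0$ is a single qubit, on which we use the multiple of $\Delta$ nearest to $\phi$.
Thus $|\rho_0|\le\Delta$.
Suppose that $|\rho_{j-1}|\le\tau^{2j-2}\Delta$.
Then $|\rho_{j-1}|\le\tau^{2j}\theta_*$, so by Eq.~\eqref{eq:slope} there is a $\theta'\in[-\theta_*,\theta_*]$ with $a_j(\theta')=\rho_{j-1}$.
Round $\theta'$ to the nearest multiple of $\Delta$.
The result stays in the interval, and Eq.~\eqref{eq:slope} gives $|\rho_j|\le\tau^{2j}\Delta$.
By induction, $|\phi-\phi_0|=|\rho_J|\le4^{-J}$.

Block $0$ has no syndrome, and all other angles have magnitude at most $\theta_*$.
Keeping only the term $e=0$ in each remaining block gives
\begin{equation}
p_0\ge\cos^{2n_4}(\theta_*/2)\ge1-n_4\theta_*^2/4,
\end{equation}
which is the stated bound.
\end{proof}

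\section{Fault-Tolerant Rotations}\label{sec:ft}

\subsection{Single-round protocol}

We now concatenate the four layers.
From here on, $s$ denotes the decoded $X$-syndrome of the outermost layer.
The other syndrome bits are used for decoding and then discarded.
Throughout, $0<\epsilon\le1/4$ and $L=\lceil\log_2(1/\epsilon)\rceil$.
Implicit constants depend only on $p$.

\begin{theorem}\label{thm:main}
Fix $p<1/465$.
For every $\epsilon$ and every $\delta\in(0,1/2]$, there is a CSS code encoding one qubit into
\begin{equation}
n=O(L^{23}\delta^{-7})
\end{equation}
qubits with the following property.
For every real $\phi$ there is a pattern with entries in $(\pi/8)\Z$ such that one noisy round, together with its output $s$, is within $\epsilon$ of the instrument
\begin{equation}\label{eq:ideal}
\rho\mapsto\sum_sp_s\,\ket s\bra s\otimes\R_{\phi_s}(\rho).
\end{equation}
The numbers $p_s$ and $\phi_s$ are known and independent of $\rho$, with $\phi_0=\phi$ and $p_0\ge1-\delta$.
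\end{theorem}

\begin{proof}
Fix the parameters from the outside in.
\begin{enumerate}
\item In Lemma~\ref{lem:rep}, take $J=L$ and the smallest $b\ge3$ with $\pi^2n_4/4^b\le\delta$.
Then $n_4=O(L^2)$, $2^b=O(L\delta^{-1/2})$ and $4^{-J}\le\epsilon/4$.
\item In Lemma~\ref{lem:rs}, take $k=3b$ and the smallest $t$ with $n_42^{1-t}\le\epsilon/4$.
Then $t=O(L)$ and $n_3=O(L^8\delta^{-3})$.
\item In Lemma~\ref{lem:bent}, take the largest $r=2^{-w}$ with $8r\le1/(2n_3)$.
Then $n_2=O(n_3\log^2n_3)$.
\item In Lemma~\ref{lem:rm}, take the smallest $\nu$ with $n_2n_3n_4(465p)^{2^\nu}\le\epsilon/4$.
Then $2^\nu=O(L+\log(1/\delta))$ and $n_1=(2^\nu)^{\log_231}$.
\end{enumerate}
None of these choices depends on $\phi$.
Since $\log_231<4.96$, the length $n=n_1n_2n_3n_4$ obeys the stated bound.

Given $\phi$, Lemma~\ref{lem:rep} assigns a multiple of $2\pi/2^k$ to each Reed--Solomon block.
Lemma~\ref{lem:rs} converts it into real angles for the bent-function blocks.
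Lemma~\ref{lem:bent} converts those into multiples of $\pi/8$ for the Reed--Muller blocks, and Lemma~\ref{lem:rm} gives the physical pattern.
Decode from the inside out.
On any syndrome not covered by the lemmas, apply a fixed Pauli operator that restores the code space.

Call $F$ \emph{good} if it is correctable in all $n_2n_3n_4$ Reed--Muller blocks.
By the union bound, $F$ fails to be good with probability at most $\epsilon/4$.
Condition on a good $F$.
Every Reed--Muller block then performs its assigned rotation exactly.
The bent-function blocks act independently, each as a diagonal channel within $1/(2n_3)$ of its assigned rotation.
Each Reed--Solomon block is therefore within $2^{1-t}$ of its assigned rotation.
Replacing these $n_4$ channels by exact rotations changes the round by at most $\epsilon/4$ and leaves the noiseless round of Lemma~\ref{lem:rep}.
Replacing $\phi_0$ by $\phi$ costs at most another $\epsilon/4$, by Eq.~\eqref{eq:diamond}.

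For good $F$ the round is thus within $\epsilon/2$ of Eq.~\eqref{eq:ideal}.
Any two channels are within distance two, so the remaining sets contribute at most $\epsilon/2$.
\end{proof}

To compare with Ref.~\cite{Source}, specialize to dephasing noise.
Let $\mathcal E_s$ be the actual subnormalized branch, and let $\eta_s=\bra{\overline0}\mathcal E_s(\ket{\overline0}\bra{\overline1})\ket{\overline1}$ be its coherence factor.
Applying Theorem~\ref{thm:main} to $\ket{\overline+}$ gives $\sum_s|\eta_s-p_se^{-i\phi_s}|\le\epsilon$.
The logical dephasing rate averaged over \emph{all} branches therefore satisfies
\begin{equation}
\mathbb E[q_s]=\frac12\Big(1-\sum_s|\eta_s|\Big)\le\frac\epsilon2 .
\end{equation}
At fixed $p$ and $\delta$, this is $\exp[-\Omega(n^{1/23})]$ for every target angle.

\subsection{Multi-round protocol}

An unsuccessful round leaves the data rotated by a known angle.
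We subtract that angle from the target and run another round on the same block.

\begin{corollary}\label{cor:multi}
With the code of Theorem~\ref{thm:main}, repeat until $s=0$ or until $T$ rounds have been used.
The resulting channel, with no outcome discarded, is within $T\epsilon+2\delta^T$ of $\R_\phi$.
The mean number of rounds is at most $(1-\delta)^{-1}+T^2\epsilon$.
\end{corollary}

\begin{proof}
All $T$ fault sets are good except with probability at most $T\epsilon/4$.
For good sets, replace the rounds one at a time by Eq.~\eqref{eq:ideal}, at a cost of $\epsilon/2$ each.
The whole process, including its classical record, is thus within $T\epsilon$ of the ideal process.
Each ideal round terminates the process with probability at least $1-\delta$, and on termination the accumulated angle is exactly $\phi$.
The ideal process remains unfinished with probability at most $\delta^T$, and it uses at most $(1-\delta)^{-1}$ rounds on average.
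Both bounds follow.
\end{proof}

Taking $\delta=1/L$ and $T=L$ gives total error $O(\epsilon L)$ with $O(L^{30})$ qubits and $1+O(1/L)$ rounds on average.
Decreasing $\epsilon$ by a logarithmic factor absorbs the factor $L$ in the error.

\subsection{Rotations without heralding}

Omitting the outer layers gives rounds that never need to be repeated.

\begin{theorem}\label{thm:det}
Fix $p<1/465$.
A single noisy round, with physical angles in $(\pi/8)\Z$ and no conditioning on its outcome, implements $\R_\phi$ to error $\epsilon$
\begin{enumerate}
\item[(a)] for every real $\phi$, on one CSS code of length $O(\epsilon^{-1}L^7)$;
\item[(b)] for every $\phi\in(2\pi/2^k)\Z$, on one CSS code of length $O(16^k(k+L)^{11})$, for any $k\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), use layers 1 and 2 with the largest $r=2^{-w}\le\epsilon/16$.
Then $n_2=O(\epsilon^{-1}L^2)$.
For (b), use layers 1 to 3 with $t=L+2$ and with $r$ as in Theorem~\ref{thm:main}.
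Then $n_3=O(4^kL^2)$ and $n_2=O(4^kL^2(k+L)^2)$.
In both cases a good fault set gives error at most $\epsilon/2$.
Choose $\nu$ so that $F$ is good except with probability $\epsilon/4$, which adds at most $\epsilon/2$ to the error.
This requires $n_1=O(L^5)$ in (a) and $n_1=O((k+L)^5)$ in (b).
\end{proof}

Pastawski and Yoshida proved that if a family of subsystem codes has loss threshold above $1/k$, then its transversal logical gates lie in level $k-1$ of the Clifford hierarchy~\cite{PY}.
The gate $R_Z(2\pi/2^k)$ lies in level $k$ and in no lower level.
Our noise model includes erasure, so the codes in (b) have loss threshold at least $1/465$ for every $k$.
There is no contradiction, because our rotations do not preserve the code space.
Part (b) shows that their bound ceases to hold once ordinary syndrome extraction and Pauli correction are counted as part of the gate.

\subsection{Noisy Steane extraction}\label{sec:steane}

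Steane extraction measures all checks of a CSS code with two encoded ancillas and transversal CNOT gates~\cite{Steane}.
Call data qubit $j$ and the $j$th qubits of the ancilla blocks a \emph{column}.
Suppose that the supplied ancillas, the CNOT gates and the measurements suffer Pauli faults.
Suppose also that the set $H$ of affected columns obeys Eq.~\eqref{eq:ls}, independently of $F$ and of the other extractions.

The circuit is Clifford and acts within columns.
Its faults can therefore be moved to the end, where they become flipped outcome bits and Pauli errors on the data, all within $H$.
A flipped bit in column $j$ is reproduced by applying $Z_j$ or $X_j$ to the data both before and after an ideal extraction.
The noisy extraction is thus an ideal one, preceded and followed by Pauli errors on $H$.

Assign the trailing error to the next round.
Each round then sees the union of at most three independent sets obeying Eq.~\eqref{eq:ls}.
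Summing over the $3^{|A|}$ ways of distributing $A$ among them shows that the union obeys Eq.~\eqref{eq:ls} with parameter $3p$.
All the results above consequently hold for $p<1/1395$, up to the local stochastic Pauli error left by the final extraction.
This extension takes the ancillas as given and does not count the cost of preparing them.

\section{Discussion}\label{sec:discussion}

We have shown that transversal $Z$ rotations, one syndrome extraction and Pauli correction can implement a prescribed logical rotation fault tolerantly at any angle.
The threshold is constant and the code length is polylogarithmic in the precision.
The mean number of rounds tends to one, the smallest possible value.
Compared with the Steane-code protocol~\cite{Source}, the first-order logical dephasing is replaced by an arbitrarily small error averaged over all syndrome branches.
Compared with the surface-code protocol~\cite{Robust}, the suppression is proved, the range of angles does not shrink, and no reset is needed.

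Approximation is essential here.
Lu and Liu showed that, for all but countably many angles, an exact finite-depth implementation has an undetectable single fault~\cite{LL}.
Each of our codes uses finitely many patterns.
The logical angle is tunable because the trivial-syndrome angles of those patterns form an exponentially fine net.

The construction is not a practical proposal in its present form.
The exponent in Theorem~\ref{thm:main} is large, and we have made no effort to optimize it or the threshold.
The codes have checks of growing weight and require individually chosen physical angles.
Our results make no claim about the seven-qubit code or the surface code themselves, and we report no experiments or simulations.

Several questions remain.
The failure probability of one round is only polynomially small in $n$, and we do not know whether a general angle can be implemented deterministically in one round on polylogarithmically many qubits.
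It is also open whether multiples of $\pi/4$ suffice, and whether the checks can have bounded weight.
A natural next step is to find shorter codes that play the roles of the two middle layers, which account for most of the overhead.

\end{document}
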